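\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gt}{\widetilde{g}}
\DeclareMathOperator{\supp}{supp}

\title[Negative scalar-Weyl curvature via handles]{Constant negative scalar-Weyl curvature\\ via conformally flat handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Catino's theorem that, for each $t\in\RR$, every closed manifold of dimension $n\geq3$ carries a smooth metric with $R+t|W|\equiv-1$. The proof uses a test function supported where the metric is conformally flat, so that no estimate of the Weyl tensor is needed.
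\end{abstract}

\maketitle

\section{Introduction}

Several negative curvature conditions place no restriction on the topology of a closed manifold of dimension $n\geq3$. Aubin \cite{aub} proved this for the scalar curvature $R_g$, and Lohkamp \cite{loh} for the Ricci curvature. One may ask, in addition, that a negative scalar curvature dominate the Weyl tensor $W_g$. The relevant quantity is then the \emph{scalar-Weyl curvature}
$$
F_g:=R_g+t|W_g|_g,\qquad t\in\RR,
$$
whose conformal geometry was developed by Gursky \cite{gur}. Seshadri \cite{ses} showed that it can be made negative on closed orientable four-manifolds. The purpose of this note is to give a short proof of the general statement, which is the main theorem of Catino \cite{cat}.

\begin{teo}\label{t-main}
Let $M$ be a smooth closed manifold of dimension $n\geq3$ and let $t\in\RR$. Then $M$ carries a smooth Riemannian metric $g$ such that
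$$
R_g+t|W_g|_g\equiv-1.
$$
\end{teo}

As noted in \cite{cat}, the case $t=\eps^{-1/2}$ is a pinching result.

\begin{cor}
Given $\eps>0$, each such $M$ carries a smooth metric satisfying $R_g<0$ and $|W_g|_g^2<\eps R_g^2$ at every point.
\end{cor}

The argument in \cite{cat} computes the Weyl tensor of Aubin's deformation $g+df\otimes df$ and estimates its components along a two-parameter family of metrics. The same method was later applied to the Bach tensor in \cite{bcd}. We proceed differently. Attaching a short conformally flat handle to $\RR^n$ creates negative total scalar curvature and no Weyl curvature. The handle changes the topology, but once a circle running through it is deleted, what remains embeds in $\RR^n$ again. A circle has zero capacity, so a test function can be cut off around it at an arbitrarily small cost. Many copies of this model, placed in one chart of $M$, give a negative eigenvalue for the conformally covariant operator associated with $F_g$.

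The only curvature integral to be computed is one-dimensional, and the model does not depend on $t$. Besides basic facts, we quote three textbook results, each stated where it is used: the method of sub- and supersolutions, Thom's transversality theorem and the disc theorem. We use none of the existence results of \cite{aub,cat,gur,loh,ses}.

\begin{rem}
The closest earlier construction is Seshadri's \cite{ses}. He too inserts a conformally flat piece without changing the manifold; his piece is the product of a circle with a hyperbolic knot complement, which ties the argument to dimension four. Our ingredients are also known separately. Conformally flat handles are classical \cite{kul}, and the sign of the scalar curvature of the resulting Schottky manifolds is governed by the results of Schoen--Yau \cite{sy} and Nayatani \cite{nay}. Cutting off test functions near a surgery sphere is a standard device of spectral geometry; see B\"ar--Dahl \cite{bd} for the conformal Laplacian. The repetition of a local deformation in many balls appears in \cite{aub,loh,cat}.
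\end{rem}

\section{The scalar-Weyl curvature}\label{s-swc}

This section reduces Theorem \ref{t-main} to finding one test function. Set $a:=\frac{4(n-1)}{n-2}$ and $p:=\frac{n+2}{n-2}$. For a metric $g$ and a Lipschitz function $u$, let
$$
\mathcal{L}^t_g:=-a\Delta_g+F_g,\qquad
Q^t_g(u):=\int\left(a|\nabla u|_g^2+F_g\,u^2\right)dV_g .
$$
If $\gt=w^{4/(n-2)}g$ with $w>0$, then $R_{\gt}=w^{-p}(-a\Delta_gw+R_gw)$ and $|W_{\gt}|_{\gt}=w^{1-p}|W_g|_g$. Together these give Gursky's identity \cite{gur}
\begin{equation}\label{e-conf}
F_{\gt}=w^{-p}\,\mathcal{L}^t_gw .
\end{equation}
The first lemma is the usual solution of the Yamabe problem in the negative case.

\begin{lemma}\label{l-conf}
Let $(M,g)$ be closed and connected, and suppose that the function $|W_g|_g$ is smooth. If $Q^t_g(u)<0$ for some Lipschitz function $u$, then some smooth metric $\gt$ conformal to $g$ has $F_{\gt}\equiv-1$.
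\end{lemma}

\begin{proof}
The operator $\mathcal{L}^t_g$ has smooth coefficients, and its first eigenvalue $\lambda$ is negative. Let $\phi$ be a smooth positive first eigenfunction and put $P(w):=\mathcal{L}^t_gw+w^p$. The method of sub- and supersolutions (see \cite{kw}) says that, if $0<w_-\leq w_+$ are smooth and $P(w_-)\leq0\leq P(w_+)$, then $P(w)=0$ has a smooth solution with $w_-\leq w\leq w_+$. For a constant $c>0$ we have
$$
P(c\phi)=c\phi\left(\lambda+(c\phi)^{p-1}\right),
$$
so a small and a large multiple of $\phi$ serve as $w_-$ and $w_+$. Now apply \eqref{e-conf}.
\end{proof}

When $n=3$ the Weyl tensor vanishes identically. When $n\geq4$ its norm may fail to be smooth at its zeros, and the next lemma removes them. Metrics with nowhere vanishing Weyl tensor go back to Aubin \cite{aub} (see also \cite{cdm}), and nonvanishing is used to obtain regularity in \cite{bcd}. We need density, which follows from a dimension count; compare \cite{ang} for a related use of transversality.

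\begin{lemma}\label{l-gen}
On a closed manifold of dimension $n\geq4$, the smooth metrics whose Weyl tensor vanishes nowhere are dense in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
Fix the $1$-jet of a metric $g$ at a point $q$. Then $W_g(q)$ is an affine function of the second derivatives of $g$ at $q$, with values in the space $\mathcal{W}$ of algebraic Weyl tensors of $(T_qM,g_q)$. This function is onto: for $A\in\mathcal{W}$, adding $-\frac13A_{ikjl}x^kx^l$ to $g_{ij}$, in coordinates centered at $q$, adds $A$ to the curvature tensor at $q$. Hence, in the bundle of $2$-jets of metrics, $Z:=\{W=0\}$ is a closed submanifold of codimension
$$
\dim\mathcal{W}=\tfrac1{12}\,n(n+1)(n+2)(n-3)>n .
$$
By Thom's transversality theorem \cite[Section 2.3]{em}, the sections of a fiber bundle whose $2$-jet is transverse to a given submanifold of the $2$-jet bundle are $C^\infty$-dense. A map from an $n$-manifold that is transverse to $Z$ misses $Z$.
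\end{proof}

\section{A conformally flat handle: two integral inequalities}\label{s-handle}

Let $\sigma$ be the reflection of $\RR^n$ in the hyperplane $\{x_n=0\}$. Let $B_+$ be the open unit ball centered at $b:=(0,\dots,0,\sqrt2)$, and let $B_-:=\sigma(B_+)$. Put $\delta:=1/n$. Rounding off the corner of $1-\delta+|s|$, we obtain a smooth function $\rho$ on $[-\delta,\delta]$ with
$$
0<\rho\leq1,\qquad|\rho'|\leq1,\qquad\rho(s)=1-\delta+|s|\ \text{ near }s=\pm\delta .
$$
Let $X$ be the manifold obtained from Euclidean $\RR^n\setminus(B_+\cup B_-)$ by attaching the handle
$$
\left([-\delta,\delta]\times\Sp^{n-1},\ ds^2+\rho(s)^2g_{\Sp^{n-1}}\right)
$$
through the identifications $(\delta,\theta)\sim b+\theta$ and $(-\delta,\theta)\sim\sigma(b+\theta)$. Near either end of the handle the metric is $d\rho^2+\rho^2g_{\Sp^{n-1}}$, which is the Euclidean metric in polar coordinates about the center of $B_\pm$. With these coordinates as charts, the two pieces form a smooth metric $g_X$ on $X$. It is locally conformally flat, because on the handle it equals $\rho^2(d\tau^2+g_{\Sp^{n-1}})$ with $d\tau=ds/\rho$. In particular $W_{g_X}\equiv0$.

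Here is the first inequality.

\begin{lemma}\label{l-neg}
We have $\int_XR_{g_X}\,dV_{g_X}<0$.
\end{lemma}

\begin{proof}
The scalar curvature vanishes off the handle, and on the handle
$$
R_{g_X}=(n-1)\left[(n-2)\frac{1-(\rho')^2}{\rho^2}-\frac{2\rho''}{\rho}\right].
$$
Integrating by parts, with $\rho(\pm\delta)=1$ and $\rho'(\pm\delta)=\pm1$, we find
\begin{align*}
\frac{1}{(n-1)|\Sp^{n-1}|}\int_XR_{g_X}\,dV_{g_X}
&=\int_{-\delta}^{\delta}\left[(n-2)\left(1-(\rho')^2\right)\rho^{n-3}-2\rho''\rho^{n-2}\right]ds\\
&=(n-2)\int_{-\delta}^{\delta}\left(1+(\rho')^2\right)\rho^{n-3}\,ds-4\\
&\leq4(n-2)\delta-4<0.\qedhere
\end{align*}
\end{proof}

Next we undo the change of topology. We use the disc theorem (\cite{pal}, \cite[Chapter 8, Theorem 3.1]{hir}): if $j_0,j_1$ are smooth embeddings of the closed $n$-disc in $\Sp^n$, then $j_0=\Phi\circ j_1$ for some diffeomorphism $\Phi$ of $\Sp^n$, possibly reversing orientation.

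\begin{lemma}\label{l-emb}
There are a smoothly embedded circle $\gamma\subset X$, a radius $\ell\geq3$ such that $\gamma$ misses $\{|x|\geq\ell\}$, and a smooth open embedding $\iota:X\setminus\gamma\to\RR^n$ which is the identity on $\{|x|\geq\ell\}$.
\end{lemma}

\begin{proof}
Identify $\RR^n\cup\{\infty\}$ with $\Sp^n$ by stereographic projection, and let $z=2x_n/(1+|x|^2)$ be the $n$-th coordinate function of $\Sp^n\subset\RR^{n+1}$. Then $B_\pm$ are the opposite caps $\{\pm z>z_0\}$, where $z_0=1/\sqrt2$. Their complement is a cylinder $[-z_0,z_0]\times\Sp^{n-1}$, on which $\sigma(z,\omega)=(-z,\omega)$. The two ends of the handle are therefore attached to the two ends of this cylinder by the same diffeomorphism of $\Sp^{n-1}$, and so $\widehat X:=X\cup\{\infty\}$ is diffeomorphic to $\Sp^1\times\Sp^{n-1}$.

Let $\gamma$ be a circle $\Sp^1\times\{\omega\}$ which misses $\infty$. Take $\ell\geq3$ so large that $\gamma$ misses the closed disc $D:=\{|x|\geq\ell\}\cup\{\infty\}$. Since
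$$
\widehat X\setminus\gamma\;\cong\;\Sp^1\times\RR^{n-1}\;\cong\;(\RR^2\setminus\{0\})\times\RR^{n-2}\;\subset\;\Sp^n,
$$
there is an open embedding $j:\widehat X\setminus\gamma\to\Sp^n$. The disc theorem gives a diffeomorphism $\Phi$ of $\Sp^n$ such that $\Phi\circ j$ is the identity on $D$. As $\Phi\circ j$ is injective and fixes $\infty$, its restriction $\iota$ to $X\setminus\gamma$ takes values in $\RR^n$.
\end{proof}

The second inequality provides the local model on $\RR^n$.

\begin{lemma}\label{l-model}
There are a smooth metric $h$ and a Lipschitz function $v$ on $\RR^n$ such that $h$ is Euclidean and $v=1$ on $\{|x|\geq\ell\}$, $W_h=0$ on $\supp v$, and
$$
Q^0_h(v)=\int_{\RR^n}\left(a|\nabla v|_h^2+R_hv^2\right)dV_h<0 .
$$
\end{lemma}

\begin{proof}
Let $r$ be the distance from $\gamma$ in $(X,g_X)$. For small $\eps>0$ define
$$
v_\eps:=\begin{cases}
0&\text{if } r\leq\eps^2,\\
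\log(r/\eps^2)/|\log\eps|&\text{if }\eps^2\leq r\leq\eps,\\
1&\text{if } r\geq\eps .
\end{cases}
$$
For small $r$, the boundary of the tube of radius $r$ about $\gamma$ has area at most $Cr^{n-2}$. Since $n\geq3$, it follows that
$$
\int_X|\nabla v_\eps|^2\,dV_{g_X}\leq\frac{C}{|\log\eps|^2}\int_{\eps^2}^{\eps}r^{n-4}\,dr\leq\frac{C}{|\log\eps|}.
$$
As $R_{g_X}$ has compact support, $Q^0_{g_X}(v_\eps)\to\int_XR_{g_X}\,dV_{g_X}$ when $\eps\to0$. By Lemma \ref{l-neg} we can fix $\eps$ such that $Q^0_{g_X}(v_\eps)<0$ and $v_\eps=1$ on $\{|x|\geq\ell\}$.

The set $K:=\iota(\supp v_\eps)$ is the union of $\{|x|\geq\ell\}$ and a compact set, so it is closed in $\RR^n$. It lies in the open set $U:=\iota(X\setminus\gamma)$. By a partition of unity, there is a smooth metric $h$ on $\RR^n$ which equals $\iota_*g_X$ near $K$. Put $v:=v_\eps\circ\iota^{-1}$ on $U$ and $v:=0$ elsewhere. Then $W_h=0$ on $\supp v=K$, and $Q^0_h(v)=Q^0_{g_X}(v_\eps)<0$.
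\end{proof}

\section{Proof of Theorem \ref{t-main}}

Working on each component separately, we may assume that $M$ is connected.

\subsection*{Step 1.} We first obtain a test function with compact support. Fix $\chi\in C^\infty_c(\RR^n)$ with $\chi=1$ on $[0,4\ell]^n$. For an integer $m\geq1$, consider the Euclidean metric and the function $\chi(x/m)$. Divide the cube $[0,4\ell m]^n$, where this function equals $1$, into $m^n$ cubes of side $4\ell$. On each of them, replace the metric and the function by the pair $(h,v)$ of Lemma \ref{l-model}, translated to the center of that cube. Nothing changes near the faces of the cubes. We thus obtain a smooth metric $h_m$ and a compactly supported Lipschitz function $u_m$ on $\RR^n$, with $W_{h_m}=0$ on $\supp u_m$ and
$$
Q^0_{h_m}(u_m)=m^n\,Q^0_h(v)+a\,m^{n-2}\int_{\RR^n}|\nabla\chi|^2\,dx .
$$
Since $Q^0_h(v)<0$, we can fix $m$ so large that $Q^0_{h_m}(u_m)<0$.

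\subsection*{Step 2.} Identify $\RR^n$ with an open subset of $M$ by a chart. Let $g_0$ be any smooth metric on $M$ which equals $h_m$ near the compact set $\supp u_m$, and let $u$ be the extension of $u_m$ by zero. The Weyl tensor of $g_0$ vanishes on $\supp u$. Therefore, whatever the value of $t$,
$$
Q^t_{g_0}(u)=Q^0_{h_m}(u_m)<0 .
$$

\subsection*{Step 3.} If $n=3$, take $g:=g_0$. If $n\geq4$, note that for fixed $t$ and $u$ the map $g\mapsto Q^t_g(u)$ is continuous in the $C^2$ topology; hence Lemma \ref{l-gen} gives a smooth metric $g$ with $Q^t_g(u)<0$ and $W_g$ nowhere zero. In both cases $|W_g|_g$ is smooth. Lemma \ref{l-conf} now yields a smooth metric $\gt$ on $M$ with $R_{\gt}+t|W_{\gt}|_{\gt}\equiv-1$. \qed

\begin{rem}
Radial deformations cannot in general replace the handle. The arXiv version of \cite{cat} starts from any metric $g$ with $F_g\geq0$ and passes to $\psi g+k^2d\psi\otimes d\psi$, where $\psi$ is radial on disjoint geodesic balls and equals $1$ elsewhere. If $g$ is the round metric of $\Sp^n$, the new metric is rotationally symmetric on each ball, hence locally conformally flat. By Kuiper's theorem \cite{kui} it is conformally diffeomorphic to the round metric, so its conformal class contains no metric with $F\equiv-1$. The estimates in Section 4 of that version, which treat a remainder $\Theta$ as bounded when $k\to\infty$, therefore cannot hold as stated for this starting metric. The proof above does not rely on them. Nor does it conflict with Kuiper's theorem, since $g_0$ is required to be conformally flat only near $\supp u$.
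\end{rem}

\end{document}
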